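\documentclass[11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fami}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pay}{\operatorname{pay}}
\newcommand{\load}{\operatorname{load}}

\title{Online Weighted Connectivity Augmentation\\ with Cut Arrivals via Shortlists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Online Weighted Connectivity Augmentation Problem (OWCAP) with cut arrivals, minimum cuts of an $n$-vertex graph are revealed one by one, and each must be crossed by a purchased link. Hathcock, Subramanian, Umboh and Zlatin recently obtained a randomized $O(\log n\log\log n)$-competitive algorithm using online quasi-uniform sampling. We give a short, elementary proof of a stronger statement: there is a deterministic $O(\log n)$-competitive algorithm. This ratio is optimal. Before any request arrives, we assign to each minimum cut a list of $O(\log n)$ links that cross it. We then run the textbook primal-dual algorithm on these lists. The only outside result in the proof is the classical cyclic ordering theorem for minimum cuts.
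\end{abstract}

\section{Introduction}

Network augmentation asks how to make an existing network tolerate more failures by buying extra edges, called links. To raise the edge-connectivity of a graph by one, we must buy a link across each of its minimum cuts. Connectivity augmentation is therefore a hitting set problem in which the elements are links and the sets come from cuts. This paper concerns the version in which the cuts that matter are revealed over time.

\begin{problem}[OWCAP with cut arrivals]
The initial input is an $n$-vertex graph $G=(V,E)$ of edge-connectivity $k\ge1$, together with links $L\subseteq\binom V2$ and costs $c:L\to\R_{\ge0}$. Cuts of $G$ with exactly $k$ edges are then requested one at a time. After each request, the algorithm must own a link with one endpoint on each side of the cut. Purchases are permanent, and their total cost is to be minimized.
\end{problem}

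In the related \emph{node-arrival} model, a request is a pair of vertices that must become $(k+1)$-edge-connected. This is a special case, since a pair can be replaced by all the minimum cuts that separate it.

The online set cover algorithm of Alon et al.~\cite{AAABN09} is $O(\log^2n)$-competitive in both models. There is a lower bound of $\Omega(\log n)$, even for randomized algorithms on trees~\cite{GKR12}. For node arrivals, this bound was matched by Naor, Umboh and Williamson~\cite{NUW22} on trees, by Garg and Subramanian~\cite{GS26} for unit costs, and very recently by Garg, Hommelsheim and Lindermayr~\cite{GHL26} in general. For cut arrivals, the main theorem of Hathcock, Subramanian, Umboh and Zlatin~\cite{HSUZ26} gives a randomized $O(\log n\log\log n)$-competitive algorithm. Its proof relies on substantial tools from geometric sampling, which suggests the following question.

\begin{quote}
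\textbf{Question:} Can weighted cut arrivals be handled by an elementary argument?
\end{quote}

\subsection{Our Results}

We give such an argument. It also removes both the randomization and the $\log\log n$ factor.

\begin{theorem}\label{thm:main}
OWCAP with cut arrivals admits a deterministic polynomial-time algorithm with competitive ratio $O(\log n)$.
\end{theorem}

Theorem~\ref{thm:main} implies the main theorem of~\cite{HSUZ26} and their $O(\log n)$ bound for unit costs, and it answers their Question~2 for cut arrivals. It also implies the $O(\log n)$ bounds of~\cite{NUW22,GS26,GHL26}. We do not revisit the separate results of~\cite{HSUZ26} on unions of arbitrary three-sided rectangles or on unweighted cycles with node arrivals.

\subsection{Our Techniques}

We start as in~\cite{HSUZ26}, by arranging the vertices on a cycle and viewing a link as a point in the plane. From there, their proof maintains a fractional solution and rounds it online. The rounding replaces points by copies with activation times, lifts the copies to three dimensions, bounds their shallow cell complexity using shallow cuttings, and applies a quasi-uniform sampler of Bhore, Gupta and Kumar~\cite{BGK26}. Our proof uses none of these steps.

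\paragraph{From sets to shortlists.}
Each possible request receives a fixed list of its elements, with repetitions allowed. A request that is not yet hit pays all entries of its list at the same rate until some element is paid for. Suppose the lists have length at most $d$, and the resulting dual solution violates no constraint by more than a factor $\beta$. Then the algorithm is $d\beta$-competitive. We achieve $d=O(\log n)$ and $\beta=O(1)$.

\paragraph{From cuts to chains and quadrants.}
Links and cuts are both chords of the cycle. We bisect the cycle recursively and record the level at which the two ends of each chord are separated. Crossings between chords of different levels are described by chains of nested sets, for which lists of length one suffice. Crossings between chords of the same level are described by quadrants in the plane.

\paragraph{Hitting quadrants online.}
The undominated points of cost at most $4^r$ form a staircase. A quadrant performs binary search on the cheapest staircase it meets, and lists just two points on each of the next $O(\log n)$ staircases. Any dual value that these points fail to account for is charged to two points that are cheaper by a factor of four. The total charge is therefore a convergent geometric series.

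\subsection{Related Work}

\paragraph{Online Connectivity Augmentation.}
Besides~\cite{HSUZ26}, the closest works are~\cite{NUW22} and~\cite{GHL26}. From~\cite{NUW22}, which generalizes the parking permit problem~\cite{Mey05}, we take the ideas of thinning each cost class to a minimal cover and of considering only logarithmically many classes at once. Both papers decompose the instance so that each link is difficult in just one part and easy in $O(\log n)$ others, and \cite{GHL26} does so with a balanced binary tree on the cycle. Our decomposition follows the same principle. The proof in~\cite{GHL26} uncrosses cuts online, covers the resulting chains using representative links, and sharpens the guarantee by restarting in phases. It exploits the freedom, under node arrivals, to choose a laminar family of cuts to process. Under cut arrivals the adversary chooses the cuts, and they may cross.

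\paragraph{Online Geometric Hitting Set.}
Our binary search rule is the one used by Even and Smorodinsky~\cite{ES14} to hit intervals with unit-cost points. Splitting a geometric request along a fixed binary tree appears in~\cite{DST25,HSUZ26}. The rule of raising a dual variable until an element is paid for goes back to Bar-Yehuda and Even~\cite{BE81}. What we add is the induction over cost classes for weighted quadrants (Lemma~\ref{lem:quadrants}), and the use of fixed lists with repetitions to combine the parts.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:lists} gives the algorithm and constructs lists for chains and quadrants. Section~\ref{sec:owcap} assembles them into lists for minimum cuts and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

For $C\subseteq V$, let $\delta_L(C)$ be the set of links that \emph{cross} $C$, meaning that exactly one of their endpoints is in $C$. We use one published result, a standard consequence of the cactus representation of minimum cuts.

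\begin{theorem}[Dinitz, Karzanov and Lomonosov~\cite{DKL76}]\label{thm:DKL}
Given a connected graph, one can find in polynomial time a cyclic order of its vertices in which each side of every minimum cut is consecutive.
\end{theorem}

\paragraph{Online Hitting Set.}
A \emph{set system} consists of a finite universe $U$ with costs $c$, and a finite family $\fami$ of subsets of $U$. Families are indexed, so the same subset may occur more than once. The system is known in advance. Nonempty members of $\fami$ are requested online, and each must contain a purchased element before the next one arrives. An algorithm is \emph{$\alpha$-competitive} if it always spends at most $\alpha$ times the minimum cost of hitting all the requests. In OWCAP we have $U=L$, with one set $\delta_L(C)$ for each minimum cut $C$.

\paragraph{Costs.}
We buy all elements of cost zero at the outset, delete them, and ignore the requests they hit. We round the other costs up to integer powers of $4$, which loses a factor of at most $4$ in the competitive ratio. \emph{From now on, every cost is a power of $4$.}

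\section{Online hitting set with shortlists}\label{sec:lists}

Suppose that each nonempty $S\in\fami$ is assigned a nonempty list of elements of $S$, and that empty sets are assigned the empty list. Let $m_S(e)$ be the number of times $e$ occurs in the list of $S$. For $y\in\R_{\ge0}^{\fami}$ and $e\in U$, define
\[
 \pay(e)=\sum_{S\in\fami}m_S(e)\,y_S,
 \qquad
 \load(e)=\sum_{S\in\fami:\,e\in S}y_S .
\]
We call $y$ \emph{affordable} if $\pay(e)\le c(e)$ for every $e\in U$.

\begin{definition}[Shortlists]
The lists are \emph{$(d,\beta)$-shortlists} if each has at most $d$ entries, counting repetitions, and every affordable $y$ satisfies $\load(e)\le\beta\,c(e)$ for every $e\in U$.
\end{definition}

Repeating every list $h$ times turns $(d,\beta)$-shortlists into $(hd,\beta/h)$-shortlists. Indeed, $y$ is affordable for the new lists exactly when $hy$ is affordable for the old ones.

\subsection{From shortlists to an online algorithm}

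\begin{algorithm}[H]
\caption{Online hitting set with shortlists}\label{alg:main}
Start with $y=0$.\;
\ForEach{request $S$ that contains no purchased element}{
 Raise $y_S$ until some $e$ in the list of $S$ has $\pay(e)=c(e)$.\;
 Buy one such element $e$.\;
}
\end{algorithm}

\begin{lemma}\label{lem:alg}
Given $(d,\beta)$-shortlists, Algorithm~\ref{alg:main} is $d\beta$-competitive.
\end{lemma}
\begin{proof}
The algorithm hits every request and keeps $y$ affordable. Let $H$ be the set it buys and let $H^*$ be an optimal solution. Every $e\in H$ has $c(e)=\pay(e)$, and $H^*$ meets every $S$ with $y_S>0$. Hence
\[
 c(H)\le\sum_{e\in U}\pay(e)\le d\sum_{S\in\fami}y_S
 \le d\sum_{e\in H^*}\load(e)\le d\beta\,c(H^*).\qedhere
\]
\end{proof}

The rest of the proof is a static construction of shortlists.

\subsection{Shortlists for chains}

A \emph{chain} is a family of pairwise nested sets.

\begin{lemma}\label{lem:chains}
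Every chain has $(1,\frac43)$-shortlists.
\end{lemma}
\begin{proof}
Order $U$ so that every set of the chain is a prefix. Each nonempty set lists the first of its cheapest elements. A listed element is then the first element of its cost in all of $U$, so distinct listed elements have distinct costs. Every set containing $e$ lists an element of cost at most $c(e)$. Thus, for affordable $y$,
\[
 \load(e)\le\sum_{f\text{ listed}:\ c(f)\le c(e)}\pay(f)
 \le c(e)\Big(1+\frac14+\frac1{16}+\cdots\Big)=\frac43\,c(e).\qedhere
\]
\end{proof}

\subsection{Shortlists for quadrants}

For $U\subseteq\R^2$, the \emph{quadrant} with corner $(a,b)$ is the set $\{p\in U: p_1<a,\ p_2<b\}$.

\begin{lemma}\label{lem:quadrants}
Let $\fami$ be a family of quadrants of $U\subseteq\R^2$, and let $h\ge1$ be an integer with $|U|,|\fami|<2^h$. Then $\fami$ has $(3h,8)$-shortlists.
\end{lemma}

We first describe the lists. We may assume that every $Q\in\fami$ is nonempty. Write $4^{r(Q)}$ for the minimum cost of a point in $Q$.

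For each integer $r$, let $U_r=\{p\in U:c(p)\le4^r\}$, and let the \emph{staircase} $T_r$ consist of the coordinatewise minimal points of $U_r$. Number the points of $T_r$ as $1,2,\ldots$ by increasing first coordinate. Their second coordinates then decrease, so $Q\cap T_r$ is an interval in this numbering. This interval is nonempty whenever $r\ge r(Q)$.

Every nonempty finite interval of positive integers has a unique member divisible by the highest power of two, because a multiple of $2^{s+1}$ lies between any two odd multiples of $2^s$. Let $z(Q)$ be the point selected by this rule from $Q\cap T_{r(Q)}$.

Finally, let $N_r$ be an inclusion-minimal subset of $T_r$ that meets every $Q\in\fami$ with $r(Q)<r$. It exists because $T_r$ meets all these quadrants, and it inherits the order of $T_r$. The list of $Q$ consists of
\begin{itemize}
 \item $h$ copies of $z(Q)$, and
 \item the first and the last point of $Q\cap N_r$, for each $r$ with $r(Q)<r\le r(Q)+h$.
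\end{itemize}
It has at most $3h$ entries. The next claim deals with the points of $Q\cap N_r$ that are left out.

\begin{claim}\label{clm:interior}
Let $u$ be a point of $N_r$ other than its first and last. There is a point of $U_{r-1}$ that lies in every quadrant containing both the predecessor $u^-$ and the successor $u^+$ of $u$ in $N_r$.
\end{claim}
\begin{proof}
By the minimality of $N_r$, some $Q_u\in\fami$ has $r(Q_u)<r$ and $Q_u\cap N_r=\{u\}$. Let $(a,b)$ be its corner. Since $u^+\notin Q_u$ and $u^+_2<u_2<b$, we have $u^+_1\ge a$. Symmetrically, $u^-_2\ge b$. A quadrant containing $u^-$ and $u^+$ therefore contains all of $Q_u$. Any cheapest point of $Q_u$ is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quadrants}]
Fix an affordable $y$. Let $\lambda_r$ be the maximum load of a point in $U_r$, with $\lambda_r=0$ if $U_r=\emptyset$. It suffices to show that $\lambda_r\le8\cdot4^r$ for all $r$. This holds when $U_r$ is empty, and so for all sufficiently small $r$. We proceed by induction.

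Suppose $U_r\neq\emptyset$. If $p\le p'$ coordinatewise, then every quadrant containing $p'$ contains $p$. Hence $\lambda_r=\load(p)$ for some $p\in T_r$. Each $Q\in\fami$ containing $p$ has $r(Q)\le r$. We split these quadrants into three groups and bound the sum of $y_Q$ over each group.

\begin{enumerate}[(a)]
\item \emph{Quadrants with $r(Q)=r$.}
For each $s\in\{0,\ldots,h-1\}$, at most one of the points $z(Q)$ arising in this group is numbered by an odd multiple of $2^s$. To see this, suppose that $z(Q)$ and $z(Q')$ both are. The intervals $Q\cap T_r$ and $Q'\cap T_r$ share $p$, so their union is an interval with no multiple of $2^{s+1}$. This forces $z(Q)=z(Q')$.

As $|T_r|<2^h$, the group thus gives rise to at most $h$ distinct points $z(Q)$. Each costs $4^r$, so together they are paid at most $h\,4^r$. Every $Q$ in the group pays at least $h\,y_Q$ to them. The group therefore contributes at most $4^r$.

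\item \emph{Quadrants with $r(Q)<r-h$.}
Each has $y_Q\le c(z(Q))\le4^{r-h}$, and there are fewer than $2^h$ of them. This group also contributes at most $4^r$.

\item \emph{Quadrants with $r-h\le r(Q)<r$.}
Here the interval $Q\cap T_r$ contains $p$ and meets $N_r$. So it contains the last point of $N_r$ at or before $p$, or the first point of $N_r$ after $p$. Let $u$ be one of these at most two points, and consider the quadrants of the group that contain $u$.

Those for which $u$ is first or last in $Q\cap N_r$ have $u$ in their lists, so they contribute at most $c(u)\le4^r$. The others, if any, contain both neighbors of $u$ in $N_r$. By Claim~\ref{clm:interior} they share a point of $U_{r-1}$, so they contribute at most $\lambda_{r-1}$. Summing over the choices of $u$, the group contributes at most $2(4^r+\lambda_{r-1})$.
\end{enumerate}
Adding the three bounds gives
\[
 \lambda_r\le4\cdot4^r+2\lambda_{r-1}\le4\cdot4^r+16\cdot4^{r-1}=8\cdot4^r.\qedhere
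\]
\end{proof}

\section[An O(log n)-competitive algorithm for OWCAP under cut arrivals]{An $O(\log n)$-competitive algorithm for OWCAP under cut arrivals}\label{sec:owcap}

\subsection{The cycle case}

Let $v_1,\ldots,v_n$ be a cyclic order of $V$, where $n\ge2$, and put $h=\lceil2\log_2n\rceil$. In this subsection, a \emph{cut} is a set $C=\{v_s,\ldots,v_t\}$ with $1\le s\le t<n$. There are at most $\binom n2<2^h$ cuts, and the same bound holds for links.

\begin{theorem}\label{thm:cycle}
The family of sets $\delta_L(C)$, indexed by these cuts, has $(10h,22)$-shortlists.
\end{theorem}

We prove this by breaking the set system into chains and families of quadrants.

\paragraph{Chords.}
A \emph{chord} is a pair of distinct integers in $[0,2^h)$, called its ends and written in increasing order. Place $v_s$ at position $2s-1$. Since $2n\le2^h$, each link becomes a chord with odd ends. Represent the cut $\{v_s,\ldots,v_t\}$ by the chord $(2s-2,2t)$, which has even ends. A link crosses a cut if and only if their four ends alternate. This condition is symmetric: exactly one end of either chord lies between the ends of the other.

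\paragraph{Dyadic intervals.}
The \emph{dyadic intervals} are $[0,2^h)$ and the intervals obtained from it by repeated halving, down to single positions. Any two are nested or disjoint. The \emph{home} of a chord is the smallest dyadic interval containing both its ends. A chord has one end in each half of its home.

Let $J$ be a half of a dyadic interval $I$. A chord with exactly one end in $J$ is \emph{inner at $J$} if its other end is in $I\setminus J$, and \emph{outer at $J$} if its other end is outside $I$. Every chord is inner at exactly two intervals, the halves of its home. It is outer at no more than $2h$ intervals, since each of its ends lies in $h$ intervals $J$.

\paragraph{Subsystems.}
We define three types of set systems. Each has a subset of $L$ as its universe, and each of its sets is contributed by a cut.
\begin{description}
 \item[Type A,] one for each half $J$ of a dyadic interval. The universe consists of the links that are inner at $J$. Each cut that is outer at $J$ contributes the set of these links that cross it.
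 \item[Type B,] one for each such $J$. The universe consists of the links that are outer at $J$. Each cut that is inner at $J$ contributes the set of these links that cross it.
 \item[Type Q,] two for each dyadic interval $I$. In both, the universe consists of the links $(i,j)$ with home $I$. Each cut $(a,b)$ with home $I$ contributes the links with $i<a$ and $j<b$ to the first system, and the links with $i>a$ and $j>b$ to the second.
\end{description}

\begin{proposition}\label{prop:decomp}
The subsystems of types A and B are chains, and those of type Q are families of quadrants. For every cut $C$, the union of the sets contributed by $C$ is $\delta_L(C)$.
\end{proposition}
\begin{proof}
Let $J$ be a half of $I$, and take one inner and one outer chord at $J$. The outer chord has an end outside $I$, so the two cross exactly when its end in $J$ lies between the ends of the inner chord. Equivalently, of their two ends in $J$, that of the outer chord is closer to $I\setminus J$. Sort the links of a subsystem at $J$ by the distance from their end in $J$ to $I\setminus J$. Then all sets of type A are suffixes and all sets of type B are prefixes. Both types are therefore chains.

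The sets of type Q are quadrants if we represent the link $(i,j)$ by the point $(i,j)$ in the first system and by $(-i,-j)$ in the second. Moreover, if a link $(i,j)$ and a cut $(a,b)$ have the same home, then $i,a$ lie in its left half and $j,b$ in its right half. So they cross if and only if either $i<a$ and $j<b$, or $i>a$ and $j>b$. Thus the two sets of type Q contributed by $C$ together consist of exactly the links of $\delta_L(C)$ that have the same home as $C$.

It remains to consider a link $\ell\in\delta_L(C)$ whose home differs from that of $C$. The chords cross, so their homes intersect and are therefore nested. Suppose that the home $I$ of $\ell$ is the smaller one. One end of $C$ lies between the ends of $\ell$, and hence in a half $J$ of $I$. The other end of $C$ is outside $I$, because the home of $C$ is larger. So $\ell$ is inner and $C$ is outer at $J$, and $\ell$ belongs to a set of type A contributed by $C$. If the home of $C$ is the smaller one, the same argument with the roles exchanged gives a set of type B.
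\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
For type A, use the lists of Lemma~\ref{lem:chains}. For type B, use the lists of Lemma~\ref{lem:chains} repeated $h$ times. For type Q, use the lists of Lemma~\ref{lem:quadrants}. The parameters are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc|cc}
Type & Subsystems per cut & $d$ & Subsystems per link & $\beta$\\\hline
A & at most $2h$ & $1$ & $2$ & $4/3$\\
B & $2$ & $h$ & at most $2h$ & $4/(3h)$\\
Q & $2$ & $3h$ & $2$ & $8$
\end{tabular}
\end{center}
Define the list of a cut $C$ by concatenating its lists from all subsystems. This list has at most $2h+2h+6h=10h$ entries. By Proposition~\ref{prop:decomp}, its entries lie in $\delta_L(C)$, and it is nonempty whenever $\delta_L(C)$ is.

Let $y$ be affordable for the concatenated lists. In every subsystem, give the set contributed by $C$ the value $y_C$. These values are affordable in the subsystem, since the payment to a link there is part of its total payment. By Proposition~\ref{prop:decomp}, the load of a link $\ell$ is at most the sum of its loads in the subsystems. Hence
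\[
 \load(\ell)\le\Big(2\cdot\frac43+2h\cdot\frac4{3h}+2\cdot8\Big)c(\ell)\le22\,c(\ell).\qedhere
\]
\end{proof}

\subsection{From cycles to general graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order the vertices of $G$ as in Theorem~\ref{thm:DKL}. For every minimum cut, the side not containing $v_n$ has the form $\{v_s,\ldots,v_t\}$. So every request belongs to the family in Theorem~\ref{thm:cycle}. Run Algorithm~\ref{alg:main} with the lists from that theorem. By Lemma~\ref{lem:alg}, it is $220h$-competitive for the rounded costs. For the original costs, its ratio is therefore at most $880h=O(\log n)$.

The algorithm is deterministic. Its lists can be computed in polynomial time: there are $O(n^2)$ subsystems, each quadrant uses only $h+1$ staircases, and each $N_r$ is obtained by deleting redundant points from $T_r$ one at a time. Serving a request that is not yet hit takes one minimum computation over its list.
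\end{proof}

\end{document}
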